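\documentclass[draftclsnofoot,onecolumn,journal,a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{An Elementary Proof of the Latency Limits of D2D-Aided Content Delivery in Fog Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum Normalized Delivery Time (NDT) of a Fog-Radio Access Network (F-RAN) with two edge nodes, two users and out-of-band Device-to-Device (D2D) links was determined by Karasik, Simeone and Shamai. Their achievability proof relies on real interference alignment with an unbounded number of layers, and hence on Diophantine approximation. This paper gives a short, self-contained proof that needs neither. The key observation is that, if both edge nodes serve one user at a time, then forwarding what the idle user overhears is already an optimal use of the D2D links. More generally, four symbols can be delivered with two channel uses and one extra sample, which may be carried by the D2D links, by the fronthaul links, or by the wireless channel. Choosing the fastest of the three yields the minimum NDT as a single formula, and one converse argument covers all regimes.
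\end{abstract}

\section{Introduction}
In a Fog-Radio Access Network (F-RAN), Edge Nodes (ENs) serve User Equipments (UEs) from local caches and from a Cloud Processor (CP), which they reach over fronthaul links. Device-to-Device (D2D) links let the UEs help one another to remove interference, but the exchange adds to the latency. For two ENs and two UEs, Karasik, Simeone and Shamai \cite{kss18} settled this trade-off in terms of the Normalized Delivery Time (NDT), a measure of latency at high Signal-to-Noise Ratio (SNR).

In this paper, we give a simpler proof of their theorem. The difficult case is the one in which each EN stores half of every file, so that the downlink is an X-channel. We handle it with explicit linear schemes of at most three channel uses, in which each UE only has to solve a $2\times2$ linear system.

\textbf{Related Work:} The problem without D2D links was solved in \cite{ts16}, and larger networks were studied in \cite{sts17}. Zero-Forcing (ZF) with quantized fronthaul signals, known as soft transfer, comes from these works. The proof in \cite{kss18} imports their schemes and two of their lower bounds. It adds a third bound and a D2D scheme based on real interference alignment \cite{mot14}, which becomes optimal as the number of layers tends to infinity. The later paper \cite{kss20} keeps this scheme for the exact result. Both \cite{kss18} and \cite{kss20} also consider a compress-and-forward scheme, whose D2D latency is twice the optimal one.

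Serving one user at a time and then supplying the equation overheard by the other is an idea of Maddah-Ali and Tse \cite{mat12}. It was applied to X-channels with feedback in \cite{agk12}, and to time-varying X-channels in \cite{lth14}. For constant complex X-channels without cooperation, Cadambe, Jafar and Wang \cite[Theorem 5]{cjw10} showed that precoding that is linear over the reals attains $4/3$ degrees of freedom.

\textbf{Main Contributions:} First, in Sec.~\ref{sec:x}, we show that compress-and-forward becomes optimal after a change of schedule. To the best of our knowledge, this has not been observed before, and it removes the need for the layered scheme of \cite{kss18}. For slow D2D and fronthaul links, we give an explicit form of the result of \cite{cjw10}: it is the three-slot scheme of \cite{lth14}, with complex conjugation taking the place of channel variation. Second, in Sec.~\ref{sec:ndt}, we prove the theorem of \cite{kss18} with one cache placement and one lower bound for all link rates. The converse keeps the three cuts of \cite{ts16,kss18} and shortens their evaluation. No result of the works above is assumed. From information theory we use only textbook facts \cite{ct06}, chiefly Fano's inequality and the Gaussian maximum-entropy bound.

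\section{System Model}\label{sec:model}
The model is that of \cite{kss18}. The CP holds $N\ge2$ independent files $f_1,\dots,f_N$, each uniform on $\{0,1\}^L$. UE $k\in\{1,2\}$ requests file $f_{d_k}$, and at time $t$ it receives
\begin{equation}\label{eq:channel}
y_k(t)=h_{k1}x_1(t)+h_{k2}x_2(t)+z_k(t).
\end{equation}
The input of EN $m$ satisfies $\mathbb E|x_m(t)|^2\le P$. The noise samples are independent $\mathcal{CN}(0,1)$ variables, independent of the files. Each EN has its own fronthaul link of capacity $r_F\log P$, and there is a D2D link of capacity $r_D\log P$ in each direction. Capacities are in bits per downlink channel use, and logarithms are binary.

The matrix $\mathbf H=(h_{km})$ is known to all nodes and is constant during delivery. Its entries are drawn independently from a continuous distribution, that is, one with a density on $\mathbb C$. With $p\triangleq h_{11}h_{22}$ and $q\triangleq h_{12}h_{21}$, we therefore have, almost surely,
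\begin{equation}\label{eq:generic}
\operatorname{Im}(p\bar q)\ne0 .
\end{equation}
This condition implies that all entries of $\mathbf H$ are nonzero and that $\det\mathbf H=p-q\ne0$. It is the only property of the channel that we need.

\subsection{Caching and Delivery Policies}
\subsubsection{Caching} Before the demands and the channel are known, EN $m$ stores a function $s_{m,n}$ of each file $f_n$, with $H(s_{m,n})\le\mu L$. Here $\mu\in[0,1]$ is the fractional cache size.
\subsubsection{Fronthaul} During $T_F$ channel uses, the CP sends to EN $m$ a function $\mathbf u_m$ of the files, the demands and $\mathbf H$, with $H(\mathbf u_m)\le T_Fr_F\log P$.
\subsubsection{Edge transmission} EN $m$ then sends a sequence $\mathbf x_m$ of length $T_E$, determined by its cache, $\mathbf u_m$, the demands and $\mathbf H$. UE $k$ observes the sequence $\mathbf y_k$ given by \eqref{eq:channel}.
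\subsubsection{D2D communication} The UEs then confer during $T_D$ channel uses. Each message may depend on $\mathbf H$, on the sender's channel output and on all earlier messages. The collection $\mathbf v_k$ of messages sent by UE $k$ satisfies $H(\mathbf v_k)\le T_Dr_D\log P$.
\subsubsection{Decoding} UE $k$ estimates its file from $\mathbf y_k$, the messages of the other UE, $d_k$ and $\mathbf H$.

A sequence of policies is feasible if, for both UEs and all demands, the error probability vanishes as $L\to\infty$.

\subsection{Performance Metric}
The NDT of a family of feasible policies is
\begin{equation}\label{eq:def}
\delta\triangleq\limsup_{P\to\infty}\,\limsup_{L\to\infty}\frac{(T_F+T_E+T_D)\log P}{L}.
\end{equation}
The minimum NDT $\delta^*(\mu,r_F,r_D)$ is its infimum over all such families, and it is infinite if there is none.

As in the proofs of \cite{kss18}, we work with a fixed realization of $\mathbf H$. The definition in \cite{kss18} also takes an expectation of the delivery time. Appendix~\ref{app:avg} shows that averaging over $\mathbf H$ gives the same result, except when the average is infinite for every policy.

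Throughout, we set $0/0=0$, $c/0=\infty$ for $c>0$, $(c)^+=\max\{c,0\}$, and
\begin{equation}
r\triangleq\max\{1,r_F,r_D\}.
\end{equation}
Thus $r$ is the rate of the fastest of the three types of link.

\section{The Two-User X-Channel with One Extra Sample}\label{sec:x}
In this section, we consider the case $\mu=1/2$, with each EN storing a different half of every file.

\begin{proposition}\label{prop:x}
Under \eqref{eq:generic}, for all $r_F,r_D\ge0$,
\begin{equation}
\delta^*(1/2,r_F,r_D)\le1+\frac1{2r}.
\end{equation}
\end{proposition}

This contains the bound $1+1/(2r_D)$ of \cite[Proposition 1]{kss18}, as well as the bounds $3/2$ and $1+1/(2r_F)$ of \cite{ts16}. We first describe the schemes without noise, and then account for noise and quantization with a single lemma.

\subsection{The Noiseless Schemes}\label{sec:noiseless}
Suppose for now that there is no noise and that the fronthaul and D2D links carry complex numbers, called samples. A \emph{round} is a scheme that delivers a fixed number of complex data symbols as follows. Each channel input is a linear function of the symbols. It is either computed by the EN from the symbols it knows, or supplied by the CP as a fronthaul sample. Each D2D sample is a channel output of its sender. Each UE recovers its symbols as a linear function of what it receives. All these functions are linear over $\mathbb R$ and depend only on $\mathbf H$.

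If a round takes $n_E$ channel uses, $n_F$ samples on each fronthaul link and $n_D$ samples on each D2D link, its \emph{duration} is
\begin{equation}
\tau\triangleq\frac{n_F}{r_F}+n_E+\frac{n_D}{r_D}.
\end{equation}
For example, ZF delivers $a$ to UE 1 and $b$ to UE 2 in one channel use by setting
\begin{equation}\label{eq:zf}
(x_1,x_2)^T=\mathbf H^{-1}(a,b)^T .
\end{equation}
Its duration is $1$ if both ENs know $(a,b)$. It is $1+1/r_F$ if the CP supplies both inputs.

In the X-channel, UE 1 wants $(a_1,a_2)$, UE 2 wants $(b_1,b_2)$, and EN $m$ knows only $(a_m,b_m)$. We give three rounds for this task.

\subsubsection{D2D round, $\tau=2+1/r_D$}
The ENs send $(x_1,x_2)=(a_1,a_2)$ at time 1 and $(x_1,x_2)=(b_1,b_2)$ at time 2. Then UE 2 forwards $y_2(1)$ while UE 1 forwards $y_1(2)$. Now UE 1 holds $\mathbf H(a_1,a_2)^T$ and UE 2 holds $\mathbf H(b_1,b_2)^T$, and each inverts $\mathbf H$.

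In the compress-and-forward scheme of \cite{kss18,kss20}, each channel use carries one symbol for each UE, so both outputs must be forwarded. Here each channel use serves a single UE, so only one output is forwarded. This halves the D2D latency.

\subsubsection{Fronthaul round, $\tau=2+1/r_F$}
Apply \eqref{eq:zf} to $(a_1,b_1)$ at time 1 and to $(a_2,b_2)$ at time 2. EN $m$ can compute its own input at time $m$, and the CP supplies its other input. Hence each fronthaul link carries one sample.

\subsubsection{Edge round, $\tau=3$}
The inputs and the resulting outputs are
\begin{equation*}
\begin{array}{c|cc|cc}
t&x_1&x_2&y_1&y_2\\\hline
1&h_{22}a_1&h_{21}a_2&pa_1+qa_2&h_{21}h_{22}(a_1+a_2)\\
2&h_{12}b_1&h_{11}b_2&h_{11}h_{12}(b_1+b_2)&qb_1+pb_2
\end{array}
\end{equation*}
At time 3, the ENs repeat both transmissions at once with conjugated symbols:
\begin{equation}
x_1=h_{22}\bar a_1+h_{12}\bar b_1,\qquad x_2=h_{21}\bar a_2+h_{11}\bar b_2 .
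\end{equation}
The outputs are
\begin{align}
y_1(3)&=p\bar a_1+q\bar a_2+h_{11}h_{12}\,\overline{(b_1+b_2)},\\
y_2(3)&=q\bar b_1+p\bar b_2+h_{21}h_{22}\,\overline{(a_1+a_2)}.
\end{align}
UE 1 knows $b_1+b_2$ from $y_1(2)$. It removes the last term of $y_1(3)$ and conjugates the rest, and so it holds
\begin{equation}
pa_1+qa_2\qquad\text{and}\qquad\bar pa_1+\bar qa_2 .
\end{equation}
The determinant $p\bar q-\bar pq$ is nonzero by \eqref{eq:generic}, so UE 1 recovers $(a_1,a_2)$. In the same way, UE 2 recovers $(b_1,b_2)$ from $qb_1+pb_2$ and $\bar qb_1+\bar pb_2$.

The shortest of the three rounds has duration $2+1/r$.

\subsection{Noise and Quantization}
The following lemma, which is a routine coding argument, turns any round into a delivery policy.

\begin{lemma}\label{lem:code}
Consider a round of finite duration $\tau$, and let $\theta>0$. Replace each data symbol by a string of $\theta L+O(1)$ bits, known to the same nodes and wanted by the same UE. Then the strings can be delivered in the model of Sec.~\ref{sec:model} with NDT $\theta\tau$. For all large $P$, the error probability vanishes as $L\to\infty$, uniformly over the values of the strings.
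\end{lemma}

\begin{IEEEproof}
Let $\ell=\log P$, and let $\mathbb G$ denote the Gaussian integers. Define a constellation and a quantizer by
\begin{equation*}
\mathcal A=\{a\in\ell\,\mathbb G:|a|\le\sqrt P/\ell\},\qquad
\mathcal Q=\{c\in\mathbb G:|c|\le\sqrt P\}.
\end{equation*}
Both $\log|\mathcal A|$ and $\log|\mathcal Q|$ equal $(1+o(1))\ell$ as $P\to\infty$. Run the round with symbols from $\mathcal A$, replacing each fronthaul or D2D sample by a nearest point of $\mathcal Q$.

For large $P$, all signals of the noiseless round have modulus at most $\sqrt P$, and so the power constraint holds. Any such signal $w$ lies within $\sqrt2$ of $\mathcal Q$. Hence a point of $\mathcal Q$ nearest to a perturbed value $w+\eta$ lies within $2|\eta|+\sqrt2$ of $w$. By linearity, every recovered symbol is therefore in error by at most $C(1+\|\mathbf z\|)$, where $\mathbf z$ collects the noise samples of the round and $C$ does not depend on $P$ or on the symbols.

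Call the round bad if $C(1+\|\mathbf z\|)\ge\ell/2$. Unless it is bad, rounding to $\mathcal A$ returns all symbols exactly. By Markov's inequality, a round is bad with probability $O(\ell^{-2})$, which is less than $1/\ell$ for large $P$. Now repeat the round $J$ times. By the law of large numbers, at most $J/\ell$ repetitions are bad, with probability tending to one as $J\to\infty$.

It remains to correct $J/\ell$ symbol errors. A Hamming ball of radius $2J/\ell$ in $\mathcal A^J$ has at most $2^J|\mathcal A|^{2J/\ell}$ elements. Choosing words greedily \cite{gil52} thus gives a code with minimum distance greater than $2J/\ell$ and rate at least
\begin{equation*}
R=(1-2/\ell)\log|\mathcal A|-1=(1+o(1))\ell .
\end{equation*}
Encode every string with this code, taking $J=\theta L/R+O(1)$. Send all fronthaul samples first and all D2D samples last. Each sample is described by $\lceil\log|\mathcal Q|\rceil=(1+o(1))\ell$ bits, so the total time is $(1+o(1))J\tau+O(1)$. Substituting in \eqref{eq:def} gives $\theta\tau$.
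\end{IEEEproof}

Proposition~\ref{prop:x} follows by taking $\theta=1/2$ and $\tau=2+1/r$.\footnote{If $\mu=1/2$ and $L$ is odd, identify all but a vanishing fraction of the $2^L$ values of a file with the pairs in $\{1,\dots,\lfloor2^{L/2}\rfloor\}^2$, and use the two coordinates as the two halves. The remaining values count as errors.}

\section{Minimum NDT}\label{sec:ndt}
We now prove the theorem of \cite{kss18}. Let
\begin{equation}
\alpha\triangleq(1-2\mu)^+,\qquad\beta\triangleq\min\{\mu,1-\mu\}=1-\mu-\alpha .
\end{equation}

\begin{theorem}\label{th:main}
For $N\ge2$, $\mu\in[0,1]$, $r_F,r_D\ge0$, and every $\mathbf H$ satisfying \eqref{eq:generic},
\begin{equation}\label{eq:main}
\delta^*(\mu,r_F,r_D)=1+\frac{\alpha}{r_F}+\frac{\beta}{r}.
\end{equation}
\end{theorem}

Since $r\ge r_F$, the right-hand side equals
\begin{equation*}
\max\Big\{1+\frac\mu r+\frac{1-2\mu}{r_F},\ 1+\frac{1-\mu}r\Big\}.
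\end{equation*}
Setting $r=1$, $r=r_F$ and $r=r_D$ gives the three cases of \cite[Theorem 1]{kss18}:
\begin{equation*}
\delta^*=\begin{cases}
\max\big\{1+\mu+\frac{1-2\mu}{r_F},\,2-\mu\big\},&r_F,r_D\le1,\\
1+\frac{1-\mu}{r_F},&r_F\ge\max\{1,r_D\},\\
\max\big\{1+\frac\mu{r_D}+\frac{1-2\mu}{r_F},\,1+\frac{1-\mu}{r_D}\big\},&r_D>\max\{1,r_F\}.
\end{cases}
\end{equation*}
The three terms of \eqref{eq:main} are the latency without interference, the time needed to fetch uncached content, and the time needed for the extra samples. The D2D rate enters only through $r$, which explains the threshold $r_D>\max\{1,r_F\}$ found in \cite{kss18}.

\textit{Achievability:} Assume that \eqref{eq:main} is finite. EN 1 stores the first $\lfloor\mu L\rfloor$ bits of each file, and EN 2 stores the last $\lfloor\mu L\rfloor$ bits. Up to rounding, a fraction $\alpha$ of each file is stored nowhere, a fraction $\beta$ only at EN 1, a fraction $\beta$ only at EN 2, and the remaining fraction $\gamma=1-\alpha-2\beta$ at both ENs. Deliver the uncached and the common parts by ZF, and the other two parts by the shortest X-channel round. Applying Lemma~\ref{lem:code} to the nonempty parts gives the NDT
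\begin{equation}
\alpha\Big(1+\frac1{r_F}\Big)+\gamma+\beta\Big(2+\frac1r\Big)=1+\frac\alpha{r_F}+\frac\beta r .
\end{equation}
The lemma holds for all values of the strings, so equal demands are covered as well.

\textit{Converse:} Fix $P\ge2$ and a feasible sequence of policies. Write $\delta_X=T_X\log P/L$ for $X\in\{F,E,D\}$. Appendix~\ref{app:cuts} shows that, as $L\to\infty$,
\begin{align}
\kappa\delta_E&\ge1-o(1),\label{eq:c1}\\
r_F\delta_F&\ge1-2\mu-o(1),\label{eq:c2}\\
\kappa\delta_E+r_F\delta_F+r_D\delta_D&\ge2-\mu-o(1),\label{eq:c3}
\end{align}
where $\kappa\ge1$ depends only on $\mathbf H$ and $P$, and $\kappa\to1$ as $P\to\infty$.

If $r_F=0<\alpha$, then \eqref{eq:c2} rules out any feasible policy. Otherwise, by \eqref{eq:c1} and \eqref{eq:c2}, each of the three quantities
\begin{equation*}
\kappa\delta_E-1,\qquad\delta_F-\alpha/r_F,\qquad\delta_D
\end{equation*}
is at least $-o(1)$. By \eqref{eq:c3}, their sum with weights $1$, $r_F$ and $r_D$ is at least $1-\mu-\alpha-o(1)=\beta-o(1)$. No weight exceeds $r$, so their plain sum is at least $\beta/r-o(1)$. Therefore,
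\begin{equation}\label{eq:lb}
\liminf_{L\to\infty}\,(\delta_F+\delta_E+\delta_D)\ge\frac1\kappa\Big(1+\frac\alpha{r_F}+\frac\beta r\Big).
\end{equation}
Letting $P\to\infty$ completes the proof. \hfill\IEEEQED

\textit{Remark:} The placement depends only on $\mu$, and the D2D round uses no precoding. In particular, for $\mu=1/2$ and $r_D\ge\max\{1,r_F\}$, the minimum NDT is attained with inputs that carry the data symbols unchanged and with one non-interactive exchange between the UEs.

\section{Conclusions}
The minimum NDT of the $2\times2$ D2D-aided F-RAN follows from ZF, three short linear schemes for the X-channel, and three cuts. Real interference alignment is not needed in any regime. The main step is to schedule the UEs in turn, so that only overheard signals travel on the D2D links. It would be interesting to know how far this schedule can narrow the factor-of-two gap of \cite{kss20} for larger networks.

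\appendices
\section{Proof of the Three Lower Bounds}\label{app:cuts}
Take the demands $(d_1,d_2)=(1,2)$, and write $F=(f_1,f_2)$ and $F'=(f_3,\dots,f_N)$. Suppose that $W$ is independent of $F$, and that $F$ can be recovered from $(V,W)$ with vanishing error probability. Then Fano's inequality gives
\begin{equation}\label{eq:fano}
2L\le I(F;V|W)+o(L).
\end{equation}
We apply this to three choices of $(V,W)$. Define
\begin{equation*}
G=\sum_{k,m}|h_{km}|^2,\qquad
\sigma^2=\frac{|h_{12}|^2}{|h_{12}|^2+|h_{22}|^2},\qquad
\kappa=\max\Big\{1,\frac{\log\big((1+2GP)/\sigma^2\big)}{\log P}\Big\}.
\end{equation*}
Since $\mathbb E|y_k(t)|^2\le1+2GP$, we have $h(\mathbf y_k)\le T_E\log(\pi e(1+2GP))$. Note also that the pair $(\mathbf y_1,\mathbf y_2)$ determines all D2D messages, and hence the estimates of both UEs.

For \eqref{eq:c1}, take $V=(\mathbf y_1,\mathbf y_2)$ and $W=F'$. Then
\begin{equation*}
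I(F;V|W)\le h(\mathbf y_1)+h(\mathbf y_2)-h(\mathbf z_1,\mathbf z_2)\le2\kappa T_E\log P .
\end{equation*}

For \eqref{eq:c2}, take $V=(s_{1,1},s_{1,2},s_{2,1},s_{2,2},\mathbf u_1,\mathbf u_2)$ and $W=(F',\mathbf z_1,\mathbf z_2)$. These determine both inputs, and hence both outputs. Moreover,
\begin{equation*}
I(F;V|W)\le H(V)\le4\mu L+2T_Fr_F\log P .
\end{equation*}

For \eqref{eq:c3}, take $V=(\mathbf y_1,\mathbf v_2,s_{1,2},\mathbf u_1)$ and $W=(F',\mathbf w)$, where $\mathbf w=h_{12}\mathbf z_2-h_{22}\mathbf z_1$. From $(\mathbf y_1,\mathbf v_2)$ we decode $f_1$, as UE 1 does. If this succeeds, then $f_1$, $s_{1,2}$ and $F'$ give the whole cache of EN 1, which together with $\mathbf u_1$ gives $\mathbf x_1$. The identity
\begin{equation*}
h_{12}\mathbf y_2=h_{22}\mathbf y_1+(q-p)\mathbf x_1+\mathbf w
\end{equation*}
then gives $\mathbf y_2$, and hence the estimate of $f_2$ made by UE 2. Thus \eqref{eq:fano} applies, and
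\begin{align*}
I(F;V|W)&\le I(F;\mathbf y_1|W)+H(\mathbf v_2)+H(s_{1,2})+H(\mathbf u_1)\\
&\le h(\mathbf y_1)-h(\mathbf z_1|\mathbf w)+T_Dr_D\log P+\mu L+T_Fr_F\log P\\
&\le(\kappa T_E+r_FT_F+r_DT_D)\log P+\mu L .
\end{align*}
The second line holds because the files determine the inputs and are independent of the noise. The third holds because $h(\mathbf z_1|\mathbf w)=T_E\log(\pi e\sigma^2)$.

Substituting the three estimates in \eqref{eq:fano} and dividing by $L$ yields \eqref{eq:c1}--\eqref{eq:c3}.

\section{Averaging over the Channel}\label{app:avg}
Suppose that the delivery time in \eqref{eq:def} is replaced by its expectation over $\mathbf H$, with feasibility required for almost all $\mathbf H$. We show that \eqref{eq:main} still holds, unless the expected time per bit is infinite for every policy and every $P$.

The lower bound follows from \eqref{eq:lb} by Fatou's lemma, so assume that \eqref{eq:main} is finite. Let the ENs form one group if $r_F>0$ or $\mu=1$, and two singleton groups otherwise. Let the UEs form one group if $r_D>0$, and two singleton groups otherwise. Define
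\begin{equation*}
g=\min_{\mathcal M,\mathcal K}\ \max_{m\in\mathcal M,\,k\in\mathcal K}|h_{km}|^2,
\end{equation*}
where $\mathcal M$ ranges over the EN groups and $\mathcal K$ over the UE groups.

Suppose first that $\mathbb E[1/g]<\infty$. With the placement of Sec.~\ref{sec:ndt}, every requested bit can be routed to its UE through one wireless link of gain at least $g$, using the fronthaul and D2D links for plain forwarding. Activate one wireless link at a time, with a point-to-point code \cite{ct06} of rate $\frac12\log(1+gP)\ge\frac12\min\{1,g\}\log P$. The normalized time is then $O(1+1/g)$, uniformly in $P\ge2$ and $L\ge\log P$. Use this policy whenever it is faster than that of Sec.~\ref{sec:ndt}, or $P$ is too small for Lemma~\ref{lem:code}. Dominated convergence, first in $L$ and then in $P$, gives \eqref{eq:main}.

Suppose now that $\mathbb E[1/g]=\infty$. For a given $\mathbf H$, take a minimizing pair $(\mathcal M,\mathcal K)$, some $k\in\mathcal K$, and the demands $(1,2)$. Let $W$ consist of all files other than $f_k$, together with the cache of the EN outside $\mathcal M$ if there is one. In that case $r_F=0$ and $\mu<1$, so $W$ determines the input of that EN, and we set $c=1-\mu$. Otherwise we set $c=1$. In both cases $H(f_k|W)\ge cL$, and the outputs $\mathbf y_{\mathcal K}$ of the UEs in $\mathcal K$ determine the estimate of $f_k$. Hence
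\begin{equation*}
cL-o(L)\le I(f_k;\mathbf y_{\mathcal K}|W)\le2T_E\log(1+4gP)\le8gPT_E\log e .
\end{equation*}
By Fatou's lemma, $\mathbb E[T_E]/L\to\infty$ for every $P$. This happens, for instance, under Rayleigh fading with $\mu=1/2$ and $r_F=r_D=0$, so the exception cannot be removed from the averaged statement.

\begin{thebibliography}{11}
\bibitem{kss18} R.~Karasik, O.~Simeone, and S.~Shamai (Shitz), ``Fundamental latency limits for D2D-aided content delivery in fog wireless networks,'' in \emph{Proc. IEEE ISIT}, 2018, arXiv:1801.00754.
\bibitem{ts16} R.~Tandon and O.~Simeone, ``Cloud-aided wireless networks with edge caching: Fundamental latency trade-offs in fog radio access networks,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{sts17} A.~Sengupta, R.~Tandon, and O.~Simeone, ``Fog-aided wireless networks for content delivery: Fundamental latency tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, 2017, arXiv:1605.01690.
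\bibitem{mot14} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{kss20} R.~Karasik, O.~Simeone, and S.~Shamai (Shitz), ``How much can D2D communication reduce content delivery latency in fog networks with edge caching?'' \emph{IEEE Trans. Commun.}, 2020, arXiv:1904.01256.
\bibitem{mat12} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, 2012.
\bibitem{agk12} M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``Interference and X networks with noisy cooperation and feedback,'' 2012, arXiv:1201.5805.
\bibitem{lth14} N.~Lee, R.~Tandon, and R.~W. Heath Jr., ``Distributed space-time interference alignment with moderately-delayed CSIT,'' 2014, arXiv:1405.0032.
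\bibitem{cjw10} V.~R. Cadambe, S.~A. Jafar, and C.~Wang, ``Interference alignment with asymmetric complex signaling: Settling the H{\o}st-Madsen--Nosratinia conjecture,'' \emph{IEEE Trans. Inf. Theory}, 2010, arXiv:0904.0274.
\bibitem{ct06} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{gil52} E.~N. Gilbert, ``A comparison of signalling alphabets,'' \emph{Bell Syst. Tech. J.}, 1952.
\end{thebibliography}
\end{document}
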